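\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal bounds for the smallest eigenvalue of Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\la_N$ be the smallest eigenvalue of the Hankel moment matrix $\mathcal H_N$ of a positive measure on the real line. We prove that $1\le\la_N\tr\mathcal H_N^{-1}\le\pi/(\pi-2)$ for every measure and every $N$. From this we derive an upper bound for $\la_N$ in terms of the off-diagonal recurrence coefficients $b_n$ alone. It gives the optimal constant in the exponential decay theorem of Berg and Szwarc and does not require $(b_n)$ to be bounded. For any prescribed sequence $(b_n)$ which is bounded away from zero, we find the largest possible $\la_N$ up to constant factors. For measures on the half-line we give an asymptotic formula, and we use it to prove the conjecture of Chen and Lawrence about the weight $e^{-\sqrt x}$.
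\end{abstract}

\section{Introduction}

Throughout, $\mu$ is a positive measure on $\mathbb R$ with infinite support and finite moments $s_n=\int x^n\,d\mu(x)$. We are concerned with the smallest eigenvalue $\la_N$ of the positive definite matrix
\[
\mathcal H_N=(s_{n+m})_{n,m=0}^N .
\]
The orthonormal polynomials $P_n$ of $\mu$ are taken with positive leading coefficients. Their recurrence coefficients $a_n\in\mathbb R$, $b_n>0$ are defined by
\begin{equation}\label{eq:rec}
xP_n(x)=b_nP_{n+1}(x)+a_nP_n(x)+b_{n-1}P_{n-1}(x),\qquad P_{-1}=0 .
\end{equation}

Precise information about $\la_N$ is available for regular weights. Szeg\H{o} \cite{Sz} treated the Legendre, Hermite and Laguerre weights. Widom and Wilf \cite{WW} showed that $\la_N$ is of order $N^{1/2}B^N$, with $0<B<1$, in the Szeg\H{o} class of an interval. Chen and Lubinsky \cite{CLu} found the rate of decay for a class of even exponential weights.

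Chen and Lawrence \cite{CLa} studied the weights $e^{-x^\beta}$ on $[0,\infty)$. Their method does not apply to the critical value $\beta=\frac12$, for which they conjectured that
\begin{equation}\label{eq:conj}
\la_N\sim\frac{8\pi\sqrt{\log N}}{(4\pi eN)^{2/\pi}} .
\end{equation}
Here $\sim$ means that the quotient tends to $1$. Numerical support for \eqref{eq:conj} was given in \cite{CSZ}.

Much less is known for general measures. Berg, Chen and Ismail \cite{BCI} proved that $\la_N\to0$ exactly when $\mu$ is determinate. Their proof uses the lower bound $\la_N\ge1/\rho_N$, where
\[
\rho_N=\tr\mathcal H_N^{-1}.
\]
In the other direction, the singular value estimates of Beckermann and Townsend \cite{BT} imply $\la_N\rho_N=O(\log N)$. Berg and Szwarc \cite[Theorem 2.3]{BS} proved that the decay is exponential when $b=\limsup b_n$ is finite, and more precisely that
\begin{equation}\label{eq:BS}
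\limsup\la_N^{1/N}\le\frac{2b^2}{1+2b^2}.
\end{equation}
We know of no later improvement of \eqref{eq:BS}.

Our aim is to put this theorem in optimal form and to remove its hypothesis.

Section 2 determines $\la_N$ up to a factor less than $3$, with no assumption on $\mu$ or $N$. By Theorem~\ref{thm:trace},
\[
\frac1{\rho_N}\le\la_N\le\frac{\pi}{\pi-2}\,\frac1{\rho_N}.
\]

In Section 3 we deduce that every measure satisfies
\begin{equation}\label{eq:main}
\la_N\le10\,s_0\sqrt{1+L_N}\;e^{-L_N},\qquad
L_N=2\sum_{n=0}^{N-1}\arsinh\frac1{2b_n},
\end{equation}
see Theorem~\ref{thm:main}. In particular the right-hand side of \eqref{eq:BS} can be replaced by
\begin{equation}\label{eq:B}
B(b)=\exp\Big(-2\arsinh\frac1{2b}\Big)=\frac{2b^2}{1+2b^2+\sqrt{1+4b^2}},
\end{equation}
and by nothing smaller.

Section 4 asks how large $\la_N$ can be when $(b_n)$ is prescribed and $(a_n)$ is free. Theorem~\ref{thm:extremal} gives the answer up to constant factors if $\inf b_n>0$, and up to the square root of a logarithm in general. It shows that \eqref{eq:main}, including the factor $\sqrt{1+L_N}$, has the right order for every nondecreasing sequence $(b_n)$.

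Section 5 contains an asymptotic formula for measures on the half-line, and \eqref{eq:conj} is proved in Section 6.

We now fix the notation. Let $\mathcal P_N$ be the space of complex polynomials of degree at most $N$, and put
\[
K_N(z,w)=\sum_{n=0}^NP_n(z)P_n(w),\qquad k_N(z)=K_N(z,\bar z),\qquad k_{-1}=0 .
\]
The coefficient matrix of $K_N$ is $\mathcal H_N^{-1}$, see \cite[Theorem 1.1]{BS}. Since $k_N(\bar z)=k_N(z)$, it follows that
\begin{equation}\label{eq:rho}
\rho_N=\frac1\pi\int_0^\pi k_N(e^{it})\,dt .
\end{equation}
By Parseval's identity, $1/\la_N$ is the maximum of $\frac1{2\pi}\int_0^{2\pi}|p(e^{it})|^2dt$ over all $p\in\mathcal P_N$ with $\int|p|^2d\mu=1$. Taking $p$ proportional to $K_N(\cdot,\bar w)$ gives
\begin{equation}\label{eq:test}
\frac1{\la_N}\ge\frac1{2\pi}\int_0^{2\pi}\frac{|K_N(e^{it},\bar w)|^2}{k_N(w)}\,dt,\qquad w\in\mathbb C .
\end{equation}

Let $x_0,\dots,x_N$ be the zeros of $P_{N+1}$, numbered so that the numbers
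\[
\xi_j=\frac{2x_j}{1+x_j^2}\in[-1,1]
\]
are nondecreasing, and let $\omega(z)=\prod_j(z-x_j)$. By Gauss quadrature the polynomials $\omega(z)/(z-x_j)$ form an orthogonal basis of $\mathcal P_N$. Hence there are $\gamma_j>0$ such that
\begin{equation}\label{eq:gauss}
K_N(z,w)=\omega(z)\omega(w)\sum_{j=0}^N\frac{\gamma_j}{(z-x_j)(w-x_j)} .
\end{equation}
We shall also use the Christoffel--Darboux formula in the form
\begin{equation}\label{eq:CD}
k_n(z)\Im z=b_n\Im\big(P_{n+1}(z)\overline{P_n(z)}\big).
\end{equation}
For these classical facts see \cite{Ak}. From now on $N\ge1$.

\section{Comparison with the trace}

We shall show that a single reproducing kernel in \eqref{eq:test} captures a fixed share of $\rho_N$. The main point is that $k_N(e^{it})$ is log-concave as a function of $\cos t$.

\begin{lem}\label{lem:zeros}
We have $k_N(e^{it})=f_N(\cos t)$, where
\begin{equation}\label{eq:f}
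f_N(u)=k_N(i)\prod_{j=1}^N(1-\eta_ju),\qquad \xi_{j-1}\le\eta_j\le\xi_j,\quad|\eta_j|<1 .
\end{equation}
In particular $f_N$ is positive and log-concave on $[-1,1]$.
\end{lem}

\begin{proof}
Since $|e^{it}-x_j|^2=(1+x_j^2)(1-\xi_j\cos t)$, formula \eqref{eq:gauss} gives $k_N(e^{it})=f_N(\cos t)$ with
\[
f_N(u)=\sum_{j=0}^N\gamma_j'\prod_{l\ne j}(1-\xi_lu),\qquad\gamma_j'>0 .
\]
The polynomial $v^Nf_N(1/v)=\sum_j\gamma_j'\prod_{l\neq j}(v-\xi_l)$ has degree $N$ and leading coefficient $f_N(0)=k_N(i)$. If the $\xi_l$ are distinct, it alternates in sign at these points, so its zeros $\eta_j$ interlace them. The general case follows by continuity. Finally $\eta_j\ne\pm1$, because $k_N(\pm1)>0$.
\end{proof}

The next inequality is a form of the Schwarz--Pick lemma.

\begin{lem}\label{lem:pick}
If $\Im z>0$ and $\Im w>0$, then
\[
|K_N(z,\bar w)|^2\ge\frac{4\Im z\,\Im w}{|z-\bar w|^2}\,k_N(z)k_N(w).
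\]
\end{lem}

\begin{proof}
The function $\varphi(z)=\sum_j\gamma_j/(x_j-z)$ has positive imaginary part in the upper half-plane. By \eqref{eq:gauss},
\[
K_N(z,\bar w)=\omega(z)\overline{\omega(w)}\,\frac{\varphi(z)-\overline{\varphi(w)}}{z-\bar w},\qquad
k_N(z)=|\omega(z)|^2\,\frac{\Im\varphi(z)}{\Im z}.
\]
Now use
\[
|\varphi(z)-\overline{\varphi(w)}|^2\ge(\Im\varphi(z)+\Im\varphi(w))^2\ge4\Im\varphi(z)\Im\varphi(w).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:expand}
Let $f$ be a positive log-concave $C^2$-function on $[-1,1]$. Put $\psi(t)=\int_0^tf(\cos\tau)\,d\tau$ and assume that $\psi(\pi)=\pi$. Then
\[
\frac{\psi'(t)}{\sin\psi(t)}\ge\frac1{\sin t},\qquad0<t<\pi .
\]
\end{lem}

\begin{proof}
We regard $v=\cos\psi(t)$ and
\[
g=\frac{\psi'(t)\sin t}{\sin\psi(t)}=f(u)\sqrt{\frac{1-u^2}{1-v^2}}
\]
as functions of $u=\cos t$, and from here on primes denote derivatives in $u$. We must show that $g\ge1$. Since $f(\pm1)>0$, we have $g\to1$ as $u\to\pm1$. Moreover,
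\[
v'=g\,\frac{1-v^2}{1-u^2},\qquad(\log g)'=(\log f)'+\frac{gv-u}{1-u^2}.
\]
Suppose that $g$ takes a value less than $1$. Then it has an interior minimum at which $g<1$ and $g'=0$. At this point
\begin{align*}
(\log g)''&=(\log f)''+\frac{gv'-1}{1-u^2}+\frac{2u(gv-u)}{(1-u^2)^2}\\
&=(\log f)''+\frac{g^2-1-(gv-u)^2}{(1-u^2)^2}<0,
\end{align*}
which is impossible at a minimum.
\end{proof}

\begin{thm}\label{thm:trace}
For every $\mu$ and every $N$,
\[
1\le\la_N\rho_N\le\frac\pi{\pi-2}=2.75\ldots
\]
\end{thm}

\begin{rem}
The Hankel matrix with $(s_0,\dots,s_4)=(2,0,1,0,2)$ has the eigenvalues $1,1,3$, so that $\la_2\rho_2=7/3$. The best upper constant therefore lies between $7/3$ and $\pi/(\pi-2)$. We have not determined it.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The first inequality holds because $1/\la_N$ is one of the positive eigenvalues whose sum is $\rho_N$.

For the second, put $\ell(t)=\log\tan(t/2)$, so that $\ell'(t)=1/\sin t$. For $t,\tau\in(0,\pi)$ let
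\[
H(t,\tau)=\frac{4\sin t\sin\tau}{|e^{it}-e^{-i\tau}|^2}
=\frac{4\tan\frac t2\tan\frac\tau2}{(\tan\frac t2+\tan\frac\tau2)^2}
=\cosh^{-2}\frac{\ell(t)-\ell(\tau)}2 .
\]
By \eqref{eq:rho} and Lemma~\ref{lem:zeros}, we may apply Lemma~\ref{lem:expand} to $f=f_N/\rho_N$. It says that $(\ell\circ\psi)'\ge\ell'$. Choose $\tau$ with $\psi(\tau)=\pi/2$. Then $|\ell(t)-\ell(\tau)|\le|\ell(\psi(t))-\ell(\pi/2)|$, and hence
\[
H(t,\tau)\ge H\big(\psi(t),\tfrac\pi2\big)=\frac{2\sin\psi(t)}{1+\sin\psi(t)} .
\]
In \eqref{eq:test} we take $w=e^{i\tau}$, keep only the upper half of the circle and apply Lemma~\ref{lem:pick}. Since $k_N(e^{it})\,dt=\rho_N\,d\psi$, we obtain
\[
\frac1{\la_N}\ge\frac1{2\pi}\int_0^\pi H(t,\tau)k_N(e^{it})\,dt
\ge\frac{\rho_N}{\pi}\int_0^\pi\frac{\sin\psi}{1+\sin\psi}\,d\psi=\frac{\pi-2}\pi\,\rho_N .\qedhere
\]
\end{proof}

A moment problem is determinate if and only if $k_N(i)\to\infty$. The following is therefore a quantitative form of the theorem of Berg, Chen and Ismail. We write
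\[
\Phi(x)=\frac{\sqrt{1+\log x}}{x},\qquad x\ge1,
\]
and note that $\Phi$ is decreasing.

\begin{cor}\label{cor:i}
If $s_0=1$, then $k_N(i)^{-2}\le\la_N\le5\,\Phi(k_N(i))$.
\end{cor}

\begin{proof}
Write $f=f_N$. On $[-1,1]$ we have $f\ge P_0^2=1$ and
\[
f(u)f(-u)=f(0)^2\prod_j(1-\eta_j^2u^2).
\]
Hence $f(u)\le f(0)^2$, so $\rho_N\le k_N(i)^2$. This proves the lower bound.

Bernoulli's inequality gives $1-\eta_j^2u^2\ge(1-\eta_j^2)^{u^2}$, and
\[
\prod_j(1-\eta_j^2)=\frac{f(1)f(-1)}{f(0)^2}\ge f(0)^{-2}.
\]
With $\alpha=\log f(0)$ we get
\[
\tfrac12\big(f(u)+f(-u)\big)\ge\sqrt{f(u)f(-u)}\ge f(0)e^{-\alpha u^2}.
\]
We insert this in \eqref{eq:rho} and substitute $x=\cot t$:
\[
\frac{\rho_N}{f(0)}\ge\frac2\pi\int_0^{\pi/2}e^{-\alpha\cos^2t}\,dt
\ge\frac2\pi\int_0^\infty e^{-(1+\alpha)x^2}dx=\frac1{\sqrt{\pi(1+\alpha)}} .
\]
The upper bound follows from Theorem~\ref{thm:trace}, because $\pi^{3/2}/(\pi-2)<5$.
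\end{proof}

\section{Optimal decay}

It remains to bound $k_N(i)$ from below. In \cite{BS} this was done with an estimate of Szwarc \cite{Szw}. Related resolvent bounds of Combes--Thomas type can be found in \cite{JNS}. The next lemma sharpens the usual derivation of Carleman's criterion from \eqref{eq:CD}.

\begin{lem}\label{lem:growth}
If $s_0=1$ and $y=\Im z>0$, then
\[
k_N(z)\ge\frac12\exp\Big(2\sum_{n=0}^{N-1}\arsinh\frac y{2b_n}\Big).
\]
\end{lem}

\begin{proof}
All functions are evaluated at $z$. Put $T_n=k_n+k_{n-1}$ and $r_n=\exp(\arsinh(y/2b_n))$, so that $r_n^2-1=r_ny/b_n$. By \eqref{eq:CD} we have $yk_n\le b_n|P_nP_{n+1}|$. Therefore
\begin{align*}
T_{n+1}-r_n^2T_n&=|P_{n+1}|^2+r_n^2|P_n|^2-2(r_n^2-1)k_n\\
&\ge2r_n\Big(|P_nP_{n+1}|-\frac{yk_n}{b_n}\Big)\ge0 .
\end{align*}
Since $T_0=1$ and $2k_N\ge T_N$, the lemma follows.
\end{proof}

\begin{thm}\label{thm:main}
For every $\mu$ and every $N$,
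\[
\la_N\le10\,s_0\sqrt{1+L_N}\;e^{-L_N},\qquad L_N=2\sum_{n=0}^{N-1}\arsinh\frac1{2b_n}.
\]
\end{thm}

\begin{proof}
By homogeneity we may assume that $s_0=1$. If $e^{L_N}<2$, the claim follows from $\la_N\le s_0$. Otherwise Corollary~\ref{cor:i} and Lemma~\ref{lem:growth} give
\[
\la_N\le5\,\Phi\big(\tfrac12e^{L_N}\big)\le10\sqrt{1+L_N}\,e^{-L_N}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:rate}
Assume that $b=\limsup(b_0b_1\cdots b_{N-1})^{1/N}$ is finite. Then
\[
\limsup\la_N^{1/N}\le B(b)=\frac{2b^2}{1+2b^2+\sqrt{1+4b^2}} .
\]
For each $b>0$, equality holds when $a_n=0$ and $b_n=b$ for all $n$.
\end{cor}

\begin{proof}
The function $s\mapsto\arsinh(e^{-s}/2)$ is convex. By Jensen's inequality,
\[
e^{-L_N}\le B\big((b_0\cdots b_{N-1})^{1/N}\big)^N .
\]
Since $B$ is increasing and $\sqrt{1+L}\,e^{-L}$ is decreasing for $L\ge0$, the inequality follows from Theorem~\ref{thm:main}.

Now let $a_n=0$, $b_n=b$ and $s_0=1$, and put $r=B(b)^{-1/2}$. Then $r-1/r=1/b$, and induction in \eqref{eq:rec} gives $|P_n(i)|\le r^n$. The function $f_N$ is even and log-concave, so it is largest at $0$. Hence
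\[
\la_N\ge1/\rho_N\ge1/k_N(i)\ge(1-B(b))B(b)^N.\qedhere
\]
\end{proof}

\begin{rem}
The number $b$ in Corollary~\ref{cor:rate} is at most $\limsup b_n$, and it can be finite for unbounded $(b_n)$. As $b\to\infty$ we have $1-B(b)\sim1/b$, whereas the bound \eqref{eq:BS} differs from $1$ by only about $1/(2b^2)$.

The bound in Theorem~\ref{thm:main} tends to zero exactly when Carleman's condition $\sum1/b_n=\infty$ holds. For the Hermite weight $L_N=2\sqrt{2N}+O(1)$, and the bound has the order $N^{1/4}e^{-2\sqrt{2N}}$ found by Szeg\H{o} \cite{Sz}.
\end{rem}

\section{The extremal problem}

We now fix arbitrary positive numbers $b_0,\dots,b_{N-1}$. Let $\la_N^*$ be the supremum of $\la_N$ over all probability measures with these off-diagonal coefficients.

Call a positive sequence $(u_0,\dots,u_N)$ \emph{admissible} if
\[
u_0=1,\qquad\sum_{j=0}^nu_j^2\le b_nu_nu_{n+1},\quad0\le n<N,
\]
and put
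\[
m_N=\min\Big\{\sum_{n=0}^Nu_n^2\;:\;(u_n)\text{ admissible}\Big\}.
\]
The minimum exists by compactness, since the constraints force $u_nu_{n+1}\ge1/b_n$. In the variables $\log u_n$ this is a convex minimization problem.

\begin{lem}\label{lem:m}
The number $m_N$ is the least value of $k_N(i)$ among probability measures with the given $b_0,\dots,b_{N-1}$. Moreover
\[
\tfrac12e^{L_N}\le m_N\le e^{2L_N},
\]
and $m_N\le e^{L_N}$ if $b_0\le\dots\le b_{N-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:CD}, the sequence $|P_n(i)|$ is always admissible.

Conversely, let $(u_n)$ be admissible and put $S_n=\sum_{j\le n}u_j^2$, $S_{-1}=0$. Choose $\alpha_n$ with $b_nu_nu_{n+1}\sin\alpha_n=S_n$, and put $p_n=u_ne^{i(\alpha_0+\dots+\alpha_{n-1})}$, $p_{-1}=0$. The numbers
\[
a_n=i-\frac{b_np_{n+1}+b_{n-1}p_{n-1}}{p_n},\qquad0\le n<N,
\]
have imaginary part $1-(S_n-S_{n-1})/u_n^2=0$. Continue $(a_n)$ and $(b_n)$ arbitrarily. Favard's theorem gives a probability measure with $P_n(i)=p_n$ for $n\le N$. This proves the first assertion, and the lower bound for $m_N$ now follows from Lemma~\ref{lem:growth}.

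For the upper bounds let $\beta_n=\arsinh(1/2b_n)$. Put $\theta_n=\max(\beta_{n-1},\beta_n)$ for $1\le n<N$ and $\theta_N=\beta_{N-1}$. Define $(u_n)$ by $S_n=e^{2(\theta_1+\dots+\theta_n)}$ for $0\le n\le N$. For $n<N$ we then have
\[
u_n^2\ge(1-e^{-2\beta_n})S_n,\qquad u_{n+1}^2\ge(e^{2\beta_n}-1)S_n .
\]
The product of the right-hand sides is $S_n^2/b_n^2$, so $(u_n)$ is admissible. Thus $\log m_N\le2\sum\theta_n$. This is at most $2L_N$, and it equals $L_N$ if $(b_n)$ is nondecreasing.
\end{proof}

\begin{thm}\label{thm:extremal}
For all positive $b_0,\dots,b_{N-1}$,
\begin{equation}\label{eq:ext}
\frac1{m_N}\le\la_N^*\le5\,\frac{\sqrt{1+\log m_N}}{m_N}.
\end{equation}
For each $\varepsilon>0$ there is a constant $c(\varepsilon)>0$, independent of $N$ and $(b_n)$, such that
\begin{equation}\label{eq:ext2}
\la_N^*\ge c(\varepsilon)\,\frac{\sqrt{1+\log m_N}}{m_N}
\qquad\text{whenever }\min_{n<N}b_n\ge\varepsilon .
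\end{equation}
In particular, if $(b_n)$ is nondecreasing, then
\[
c(b_0)\sqrt{1+L_N}\,e^{-L_N}\le\la_N^*\le10\sqrt{1+L_N}\,e^{-L_N}.
\]
\end{thm}

\begin{proof}
The upper bound in \eqref{eq:ext} follows from Corollary~\ref{cor:i} and Lemma~\ref{lem:m}.

For the lower bounds we choose $\mu$ with $k_N(i)=m_N$. A translation of $\mu$ does not change $(b_n)$, so the function $x\mapsto k_N(x+i)$ on $\mathbb R$ is minimal at $x=0$. The unit circle has a horizontal tangent at $i$. Hence $f_N'(0)=0$, that is, $\sum\eta_j=0$ in \eqref{eq:f}.

Put $Q=\sum\eta_j^2$. Since $\log(1-x)\le-x-x^2/4$ for $|x|<1$, we get $f_N(u)\le m_Ne^{-Qu^2/4}$ on $[-1,1]$. Using $\sin t\ge2t/\pi$ on $[0,\pi/2]$, we find
\[
\rho_N\le m_N\,\frac2\pi\int_0^{\pi/2}e^{-Qt^2/\pi^2}dt\le m_N\min\big(1,\sqrt{\pi/Q}\big).
\]
Consequently
\begin{equation}\label{eq:Q}
\la_N^*\ge\frac{\max(1,\sqrt{Q/\pi})}{m_N},
\end{equation}
which completes the proof of \eqref{eq:ext}.

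Assume now that $b_n\ge\varepsilon$ for all $n<N$. We must bound $Q$ from below. For $0<j<N$, interlacing gives $|\xi_j|\le|\eta_{j+1}|$ if $\xi_j\ge0$, and $|\xi_j|\le|\eta_j|$ if $\xi_j<0$. No $\eta_j$ is used twice, so $\sum\xi_j^2\le Q+2$.

For $y\ge1$ we have
\[
\frac{(y^2+x_j^2)(y^{-2}+x_j^2)}{(1+x_j^2)^2}=1+\frac14\Big(y-\frac1y\Big)^2\xi_j^2\le e^{y^2\xi_j^2/4}.
\]
The sum $\sum_j\gamma_j/|z-x_j|^2$ does not increase when $z=i$ is replaced by $iy$. It increases at most by the factor $y^2$ when $z=i$ is replaced by $i/y$. By \eqref{eq:gauss} we conclude that
\begin{equation}\label{eq:three}
k_N(iy)\,k_N(i/y)\le y^2m_N^2\,e^{y^2(Q+2)/4}.
\end{equation}

Take $y=5+5\varepsilon^{-2}+\varepsilon^{-4}$. From $\sinh(5\arsinh x)=5x+20x^3+16x^5$ we see that $\arsinh(yx)\ge5\arsinh x$ for $0<x\le1/(2\varepsilon)$. Lemma~\ref{lem:growth} therefore gives $k_N(iy)\ge\frac12e^{5L_N}$. Also $k_N(i/y)\ge1$ and $m_N^2\le e^{4L_N}$. Thus \eqref{eq:three} yields
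\[
\tfrac12\log m_N\le L_N\le\log(2y^2)+\tfrac14y^2(Q+2).
\]
Together with \eqref{eq:Q} this proves \eqref{eq:ext2}.

The last assertion follows from \eqref{eq:ext2} and Theorem~\ref{thm:main}, because $m_N\le e^{L_N}$ and $\Phi$ is decreasing.
\end{proof}

\begin{rem}
The condition on $\min b_n$ cannot be dropped from \eqref{eq:ext2}. Suppose that $\sum b_n^2<\infty$. Using $P_N$ as a test polynomial gives $\la_N^*\le(b_0\cdots b_{N-1})^2$. For $a_n=0$, the recurrence gives $|P_n(i)|\le\prod_{j<n}(1+b_j^2)/b_j$, whence $m_N\le C(b_0\cdots b_{N-1})^{-2}$. So $\la_N^*\le C/m_N$, although $m_N\to\infty$.

Both ends of \eqref{eq:ext} therefore occur. For a general sequence with $\inf b_n=0$ we do not know where $\la_N^*$ lies between them.
\end{rem}

\section{The half-line case}

For measures on $[0,\infty)$ the function $k_N$ attains its maximum over the unit circle at $-1$. The sharpness of this maximum is measured by
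\[
\sigma_N=-\frac{f_N'(-1)}{f_N(-1)}=-\frac{d^2}{dt^2}\log k_N(e^{it})\Big|_{t=\pi}.
\]
For special weights, the relation $\la_N\sim1/\rho_N$ has been derived from strong asymptotics of $P_n$, following Szeg\H{o} \cite{Sz}; see \cite{CLa}. The next theorem needs no such input.

\begin{thm}\label{thm:half}
Let $\mu$ be supported by $[0,\infty)$. Whenever $\sigma_N\ge1$,
\[
\la_N=\frac{\sqrt{2\pi\sigma_N}}{K_N(-1,-1)}\Big(1+O\Big(\frac1{\sigma_N}\Big)\Big),
\]
where the implied constant is absolute. If $\mu$ is determinate and its support has a limit point in $(0,\infty)$, then $\sigma_N\to\infty$.
\end{thm}

\begin{proof}
All $x_j$ are positive, so $0<\eta_j<1$. With $d_j=\eta_j/(1+\eta_j)\in(0,\frac12)$, formula \eqref{eq:f} becomes
\[
f_N(v-1)=f_N(-1)\prod_j(1-d_jv),\qquad\sigma_N=\sum_jd_j .
\]
By Bernoulli's inequality,
\begin{equation}\label{eq:squeeze}
\Big(1-\frac v2\Big)^{2\sigma_N}\le\frac{f_N(v-1)}{f_N(-1)}\le e^{-\sigma_Nv},\qquad0\le v\le2 .
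\end{equation}

Let $z=-e^{i\tau}$ with $|\tau|<\pi$. This point corresponds to $v=1-\cos\tau$, so $1-v/2=\cos^2(\tau/2)$. The numbers $g_j=(x_j+1)/(x_j-z)$ satisfy
\[
|g_j|\ge1,\qquad\Re(e^{i\tau/2}g_j)=|g_j|^2\cos(\tau/2).
\]
Let $q_j$ be the probability weights proportional to $\gamma_j/(1+x_j)^2$. Then \eqref{eq:gauss} gives
\[
\frac{|K_N(z,-1)|^2}{k_N(z)k_N(-1)}=\frac{|\sum q_jg_j|^2}{\sum q_j|g_j|^2}
\ge\cos^2(\tau/2)\sum q_j|g_j|^2\ge\cos^2(\tau/2).
\]
We combine this with \eqref{eq:test} for $w=-1$, with $1/\la_N\le\rho_N$, and with \eqref{eq:squeeze}. The result is
\[
\frac1\pi\int_0^\pi\cos^{4\sigma_N+2}\frac\tau2\,d\tau
\le\frac1{\la_NK_N(-1,-1)}
\le\frac1\pi\int_0^\pi e^{-\sigma_N(1-\cos\tau)}\,d\tau .
\]
By Laplace's method both sides equal $(2\pi\sigma_N)^{-1/2}(1+O(1/\sigma_N))$. This proves the formula.

Finally, $\eta_j\ge\xi_{j-1}$ implies
\[
\sigma_N\ge\sum_{j=0}^N\frac{2x_j}{(1+x_j)^2}-\frac12 .
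\]
If $\mu$ is determinate, its Gauss quadrature measures converge weakly to $\mu$. Every open interval which meets the support then contains a zero of $P_{N+1}$ for all large $N$. So the number of zeros near a limit point of the support tends to infinity, and $\sigma_N\to\infty$.
\end{proof}

\section{The critical weight}

In this section $d\mu(x)=e^{-\sqrt x}\,dx$ on $[0,\infty)$, so that $s_n=2\,(2n+1)!$.

\begin{thm}\label{thm:CL}
The conjecture of Chen and Lawrence holds:
\[
\la_N\sim\frac{8\pi\sqrt{\log N}}{(4\pi eN)^{2/\pi}} .
\]
\end{thm}

In view of Theorem~\ref{thm:half}, we only need the asymptotics of $k_N$ at fixed points. We obtain them by a comparison of Bernstein--Szeg\H{o} type with Meixner--Pollaczek polynomials. These polynomials were also used as a model for the weight $e^{-|x|}$ by Bizeul and Klartag \cite{BK}, in a different problem.

For $x\in\mathbb R$ put
\[
W(x)=|x|e^{-|x|},\qquad W_0(x)=\frac x{2\sinh x},\qquad h(x)=\frac{W(x)}{W_0(x)}=1-e^{-2|x|}.
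\]
Then $\int|p|^2d\mu=\int_{\mathbb R}|p(x^2)|^2W(x)\,dx$.

The Meixner--Pollaczek polynomials $M_n(z)=P_n^{(1)}(z/\pi;\pi/2)$ satisfy, by \cite[\S9.7]{KLS},
\begin{gather*}
\sum_{n=0}^\infty M_n(z)t^n=(1-it)^{-1+iz/\pi}(1+it)^{-1-iz/\pi},\\
\int_{\mathbb R}M_nM_mW_0\,dx=\frac{\pi^2(n+1)}4\,\delta_{nm},\qquad
M_{n+1}(z)+M_{n-1}(z)=\frac{2z\,M_n(z)}{\pi(n+1)},
\end{gather*}
where $M_{-1}=0$. Define
\[
E_n=\sqrt2\,(M_n-iM_{n+1}),\qquad E_n^*(z)=\overline{E_n(\bar z)}=(-1)^nE_n(-z).
\]
By the Christoffel--Darboux formula, the reproducing kernel of $\mathcal P_n$ in $L^2(W_0)$ is
\begin{equation}\label{eq:K0}
K_n^0(z,\bar w)=\frac{E_n(z)\overline{E_n(w)}-E_n^*(z)\overline{E_n^*(w)}}{2\pi i(\bar w-z)} .
\end{equation}
The polynomial $E_n$ has degree $n+1$ and no zeros in the closed upper half-plane. A residue calculation shows that \eqref{eq:K0} is also the reproducing kernel of $\mathcal P_n$ in $L^2(|E_n|^{-2})$, cf.\ \cite{dB}. Hence
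\begin{equation}\label{eq:iso}
\int_{\mathbb R}|p|^2W_0\,dx=\int_{\mathbb R}|p/E_n|^2\,dx,\qquad p\in\mathcal P_n .
\end{equation}

\begin{lem}\label{lem:MP}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] $|E_n(x)|^2W_0(x)=1+O(1/n)$, locally uniformly on $\mathbb R$.
\item[(ii)] $K_n^0(x,x)=O(\log n)$, uniformly on $[-1,1]$.
\item[(iii)] If $y=\Im\zeta>0$, then $E_n^*(\zeta)/E_n(\zeta)\to0$ and
\[
|E_n(\zeta)|^2\sim\frac{2\,(2n)^{2y/\pi}}{|\Gamma(1-i\zeta/\pi)|^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying the generating function by $\sqrt2\,(t-i)$ gives
\[
\sum_{n=0}^\infty E_{n-1}(z)t^n=-i\sqrt2\,(1-it)^{-1+iz/\pi}(1+it)^{-iz/\pi}.
\]
Darboux's method \cite[\S8.4]{Sz1}, applied at the singularities $t=\mp i$, yields
\[
E_n(z)=\sqrt2\,i^n\,\frac{(2n)^{-iz/\pi}}{\Gamma(1-iz/\pi)}+O\big(n^{|\Im z|/\pi-1}\big),
\]
locally uniformly in $\mathbb C$. This gives (iii). It also gives (i), because $|\Gamma(1-ix/\pi)|^2=2W_0(x)$. In particular the $M_j$ are uniformly bounded on $[-1,1]$, and (ii) follows from
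\[
K_n^0(x,x)=\frac4{\pi^2}\sum_{j=0}^n\frac{M_j(x)^2}{j+1}.\qedhere
\]
\end{proof}

Let $H^2$ be the Hardy space of the upper half-plane. For $F\in H^2$ and $y=\Im\zeta>0$ we have
\begin{equation}\label{eq:H2}
4\pi y\,|F(\zeta)|^2\le\int_{\mathbb R}|F|^2dx,
\end{equation}
with equality for $F(z)=1/(\bar\zeta-z)$. Since $h\le1$ and $\log h$ is integrable, there is a bounded outer function $D$ with $|D|^2=h$ on $\mathbb R$. By Beurling's theorem, $DH^2$ is dense in $H^2$. See \cite[Ch.~II]{Ga} for these facts.

\begin{prop}\label{prop:k}
If $y=\Im\zeta>0$, then
\[
k_N(\zeta^2)\sim\frac{(4N)^{2y/\pi}}{4\pi y\,|\Gamma(1-i\zeta/\pi)D(\zeta)|^2}.
\]
\end{prop}

\begin{proof}
Write $\|p\|^2=\int_{\mathbb R}|p|^2W\,dx$. Let $\kappa_n^+$ and $\kappa_n^-$ be the maxima of $|p(\zeta)|^2/\|p\|^2$ over the even and the odd $p\in\mathcal P_n$, respectively. Then $k_N(\zeta^2)=\kappa_{2N}^+$. Since $W$ is even, the maximum over all of $\mathcal P_n$ is $\kappa_n^++\kappa_n^-$. Put
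\[
A_n=\frac{|E_n(\zeta)|^2}{4\pi y\,|D(\zeta)|^2}.
\]
By Lemma~\ref{lem:MP}(iii), it suffices to show that $\kappa_n^\pm\sim A_n/2$.

\smallskip
\emph{Upper estimate.} Let $p\in\mathcal P_n$ with $\|p\|=1$. Put $F=p/E_n\in H^2$ and $I=\int|p|^2W_0=\int|F|^2$.

We have $|p(x)|^2\le K_n^0(x,x)I$. By Lemma~\ref{lem:MP}(ii), the interval $[-\delta,\delta]$ carries at most half of $\int|p|^2W_0$ if $\delta=c/\log n$ with a small constant $c$. Hence $I\le2/h(\delta)=O(\log n)$.

For fixed $R>0$, Lemma~\ref{lem:MP}(i) and the identity $I=1+\int|p|^2W_0(1-h)$ give
\begin{align*}
\int|F|^2h&\le I-\int_{-R}^R|F|^2(1-h)\\
&=1+\int_{|x|>R}|p|^2W_0(1-h)+O(I/n)
\le\frac1{h(R)}+O\Big(\frac{\log n}n\Big),
\end{align*}
uniformly in $p$. We apply \eqref{eq:H2} to $DF$, and let $n\to\infty$ and then $R\to\infty$. This shows that
\begin{equation}\label{eq:up}
\limsup\frac{\kappa_n^++\kappa_n^-}{A_n}\le1 .
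\end{equation}

\smallskip
\emph{Lower estimate.} The finite sums $G(z)=\sum_jc_j/(\bar w_j-z)$ with $\Im w_j>0$ and $\bar w_j\ne-\zeta$ are dense in $H^2$. Hence $DG$ can approximate the extremal function in \eqref{eq:H2}. Given $0<\varepsilon<1$, we can therefore fix such a sum with
\[
\int|G|^2h=1,\qquad4\pi y\,|D(\zeta)G(\zeta)|^2\ge1-\varepsilon .
\]
Define $p_n\in\mathcal P_n$ by
\[
p_n(z)=2\pi i\sum_jc_j\frac{K_n^0(z,\bar w_j)}{\overline{E_n(w_j)}}=E_n(z)G(z)-E_n^*(z)G_n(z).
\]
Here $G_n$ is obtained from $G$ by multiplying each $c_j$ by the conjugate of $E_n^*(w_j)/E_n(w_j)$. By Lemma~\ref{lem:MP}(iii), $G_n\to0$ in $L^2(\mathbb R)$ and at the points $\pm\zeta$. Using $E_n^*(z)=(-1)^nE_n(-z)$, we conclude that
\[
\frac{p_n}{E_n}\to G\ \text{ in }L^2(\mathbb R),\qquad
\frac{p_n(\zeta)}{E_n(\zeta)}\to G(\zeta),\qquad
\frac{p_n(-\zeta)}{E_n(\zeta)}\to0 .
\]
By \eqref{eq:iso} and Lemma~\ref{lem:MP}(i),
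\[
\|p_n\|^2\le\int\Big|\frac{p_n}{E_n}\Big|^2-\int_{-R}^R|p_n|^2W_0(1-h)
\longrightarrow\int|G|^2-\int_{-R}^R|G|^2(1-h).
\]
Letting $R\to\infty$ gives $\limsup\|p_n\|^2\le1$.

The even and odd parts $p_n^\pm$ of $p_n$ satisfy
\[
|p_n^\pm(\zeta)|^2\sim\tfrac14|E_n(\zeta)G(\zeta)|^2\ge\tfrac14(1-\varepsilon)A_n,\qquad
\frac{|p_n^+(\zeta)|^2}{\kappa_n^+}+\frac{|p_n^-(\zeta)|^2}{\kappa_n^-}\le\|p_n\|^2 .
\]
Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:low}
\limsup\Big(\frac{A_n}{\kappa_n^+}+\frac{A_n}{\kappa_n^-}\Big)\le4 .
\end{equation}

\smallskip
Put $X_n^\pm=2\kappa_n^\pm/A_n$. By \eqref{eq:up} and \eqref{eq:low}, the sum of the two nonnegative numbers $X_n^\pm+1/X_n^\pm-2$ tends to $0$. Hence $X_n^\pm\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CL}]
Binet's second formula \cite[\S12.32]{WhW}, after an integration by parts, reads
\[
-\frac1\pi\int_0^\infty\frac{a\log(1-e^{-2\pi t})}{a^2+t^2}\,dt=\log\frac{\Gamma(1+a)}{\sqrt{2\pi a}\,(a/e)^a},\qquad a>0 .
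\]
For $a=1/\pi$ and $t=x/\pi$ the left-hand side becomes
\[
-\frac1\pi\int_0^\infty\frac{\log h(x)}{1+x^2}\,dx=-\log|D(i)| .
\]
Thus $|\Gamma(1+1/\pi)D(i)|^2=2(\pi e)^{-2/\pi}$. Proposition~\ref{prop:k} with $\zeta=i$ now gives
\[
K_N(-1,-1)\sim\frac{(4\pi eN)^{2/\pi}}{8\pi}.
\]

Next fix $0<v<2$, write $v=1-\cos\tau$ with $0<\tau<\pi$, and take $\zeta=ie^{i\tau/2}$. Then $k_N(\zeta^2)=f_N(v-1)$ and $\Im\zeta=\sqrt{1-v/2}$. By Proposition~\ref{prop:k},
\[
\log\frac{f_N(-1)}{f_N(v-1)}=\frac2\pi\Big(1-\sqrt{1-v/2}\Big)\log N+O(1).
\]
According to \eqref{eq:squeeze}, the left-hand side lies between $\sigma_Nv$ and $-2\sigma_N\log(1-v/2)$. We divide by $v\log N$, and let $N\to\infty$ and then $v\to0$. This gives $2\pi\sigma_N\sim\log N$, and Theorem~\ref{thm:half} completes the proof.
\end{proof}

\end{document}
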